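\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\RCD}{\mathsf{RCD}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Cheeger-Buser inequalities for the volume spectrum]{Dimension-free Cheeger-Buser inequalities for the volume spectrum of $\RCD(K,\infty)$ spaces}
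\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under non-negative Ricci curvature, the inequalities of Cheeger, Buser and Ledoux determine the isoperimetric constant from the first eigenvalue, up to a universal factor. We prove the corresponding result for the whole of Gromov's volume spectrum, that is, for the min-max widths $\omega_k$ of the area functional.

There are two main statements. First, if $\sigma_k(r)$ is the min-max measure of $r$-tubes around the members of a $k$-sweepout, then $2r\omega_k/(1+2r\omega_k)\le\sigma_k(r)\le 2r\omega_k$ for all $k$ and $r$. Second, $\omega_k^2$ is comparable to the largest $k$-th eigenvalue of $-\Delta f=\lambda\rho f$ among probability densities $\rho\le2$, with constants independent of $k$, of the dimension and of the space. Both hold in every $\RCD(0,\infty)$ probability space. We also give versions for $\RCD(K,\infty)$ spaces with $K<0$ and bounded diameter.
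\end{abstract}
\maketitle

\section{Introduction}
In this paper $(X,\sd)$ is a complete and separable metric space with more than one point, and $\mm$ is a Borel probability measure with full support. Integrals with no indicated measure are taken over $X$ with respect to $\mm$. The \emph{perimeter} of a Borel set $A$ is
\[
\Per(A):=\inf\Big\{\liminf_{n}\int|\nabla f_n| : f_n \text{ bounded and Lipschitz},\ f_n\to\chi_A \text{ in } L^1\Big\},
\]
where $|\nabla f|$ is the slope. The \emph{Cheeger constant} $h$ is the infimum of $\Per(A)/\mm(A)$ over $0<\mm(A)\le1/2$. Let $\V$ be the Sobolev space and $|Df|$ the minimal weak upper gradient. For a bounded probability density $\rho$ set
\[
\lambda_k(\rho):=\inf_{\substack{E\subset\V\\ \dim E=k+1}}\ \sup_{0\ne f\in E}\frac{\int|Df|^2}{\int f^2\rho},\qquad \lambda_k:=\lambda_k(1),
\]
the quotient being $+\infty$ when the denominator vanishes. When the spectrum is discrete, $\lambda_k(\rho)$ is the $k$-th non-trivial eigenvalue of $-\Delta f=\lambda\rho f$.

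Cheeger \cite{Ch} proved that $\lambda_1\ge h^2/4$. Buser \cite{Bu} found a converse under a lower Ricci bound, and Ledoux \cite{Le} removed its dependence on the dimension. De Ponti and Mondino \cite{DM} improved the constants and extended the converse to $\RCD(K,\infty)$ spaces. In particular $h^2/4\le\lambda_1<\pi h^2$ when $K=0$. E.~Milman \cite{Mi} showed that, in non-negative curvature, $h$ and $\sqrt{\lambda_1}$ are also determined up to universal constants by the concentration of Lipschitz functions.

Cutting a space in two is the first of a sequence of min-max problems for the perimeter. For a metric space $P$ with a free involution, let $\ind P$ be its $\mathbb Z_2$-cohomological index, normalized by $\ind S^k=k$. Set
\[
\Z_L:=\{\chi_A-\chi_{X\setminus A}:\Per(A)\le L\}\subset L^2,\qquad
\omega_k:=\inf\{L:\ind\Z_L\ge k\},\quad k\ge1 .
\]
The sequence $(\omega_k)$ is Gromov's \emph{volume spectrum} \cite{Gr1}. On a closed manifold of dimension at least three with normalized volume, $\vol(X)\,\omega_k$ is the $k$-th Almgren-Pitts width (see the Appendix). These widths are total areas of minimal hypersurfaces counted with multiplicity, and they underlie the solution of Yau's conjecture on the existence of infinitely many such hypersurfaces \cite{MN,So}.

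Gromov introduced the widths as a non-linear counterpart of the eigenvalues, and one would like to compare the two quantitatively (see also \cite{Ne}). The naive comparison fails: on the Gaussian line $\omega_k^2=k^2/(2\pi)$, while $\lambda_k=k$. Our aim is to identify quantities that do determine every $\omega_k$, with the same uniformity as in the theorems of Ledoux and Milman. We give two.

The first is metric. Let $P$ be a compact metric space with a free involution. A \emph{family over $P$} is an odd continuous map $P\ni\xi\mapsto u_\xi\in L^2$ whose values are $1$-Lipschitz and uniformly bounded. Set
\[
\sigma_P(r):=\inf_{(u_\xi)}\ \sup_{\xi\in P}\ \mm(\{|u_\xi|<r\}),\qquad
\sigma_k(r):=\inf_{\ind P\ge k}\sigma_P(r).
\]
If $u_\xi$ is a signed distance function, then $\{|u_\xi|<r\}$ is the tube of radius $r$ around its zero set.

The second is spectral. It is an extremal eigenvalue of the kind studied by Krein \cite{Kr}:
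\[
\Lambda_k:=\sup\Big\{\lambda_k(\rho):0\le\rho\le2,\ \int\rho=1\Big\}\ \ge\ \lambda_k .
\]

\begin{theorem}[Widths and tubes]\label{thm:tube}
Let $(X,\sd,\mm)$ be an $\RCD(K,\infty)$ space, $k\ge1$ and $r>0$.
\begin{itemize}
\item If $K\ge0$, then $0<\omega_k<\infty$ and
\begin{equation}\label{eq:tube}
\frac{2r\omega_k}{1+2r\omega_k}\ \le\ \sigma_k(r)\ \le\ 2r\omega_k .
\end{equation}
\item If $K<0$, then $\sigma_k(r)\le2r\omega_k\,e^{-Kr^2/2}$. If moreover $\diam X\le D$ and $\sigma:=\sigma_k(r)<1$, then
\begin{equation}\label{eq:tubeneg}
2r\omega_k\le\sigma\exp\Big(\frac{|K|r^2}{4}+\frac{C}{(1-\sigma)^2\log(1/\sigma)}\Big),
\end{equation}
where $C$ depends only on $KD^2$.
\end{itemize}
\end{theorem}

The main point is the first inequality in \eqref{eq:tube}. Suppose that the $r$-tubes of some $k$-sweepout all miss a fixed fraction of the space. Then $\omega_k\lesssim1/r$, however large the areas in that sweepout may be. This leads to the spectral statement.

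\begin{theorem}[Cheeger-Buser inequalities for the volume spectrum]\label{thm:spec}
Let $(X,\sd,\mm)$ be an $\RCD(K,\infty)$ space and $k\ge1$.
\begin{itemize}
\item If $K\ge0$, then, for a universal constant $c>0$,
\begin{equation}\label{eq:spec}
c\,\omega_k^2\ \le\ \Lambda_k\ \le\ 32\,\omega_k^2 .
\end{equation}
\item If $K<0$, then $\Lambda_k\le\max\{7\sqrt{-K}\,\omega_k,\,106\,\omega_k^2\}$. If moreover $\diam X\le D$, then $\omega_k^2\le C(\Lambda_k+|K|)$, where $C$ depends only on $KD^2$.
\end{itemize}
\end{theorem}

Thus, in non-negative Ricci curvature, a linear eigenvalue problem computes all the widths up to one universal factor. Here are some consequences.

\begin{corollary}\label{cor}
Let $X,Y$ be $\RCD(0,\infty)$ probability spaces and $k,l\ge1$.
\begin{enumerate}
\item \emph{Stability.} Let $B\subset X$ be Borel and $T:B\to Y$ be $L$-Lipschitz. Assume that $T_\#\nu\le\mm_Y$ for some measure $\nu\le\mm_X$ concentrated on $B$, of mass at least $1-\varepsilon$, with $0<\varepsilon<1$. Then
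\[
\omega_k(X)\le L\,(1-\sqrt\varepsilon)^{-2}\,\omega_k(Y).
\]
\item \emph{Products.} $\omega_{kl}(X\times Y)\le C\max\{\omega_k(X),\omega_l(Y)\}$, with $C$ universal.
\item \emph{Delocalized eigenfunctions.} If $\phi_1,\dots,\phi_k$ are orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$ and $\int(\sum\phi_i^2)^{1/2}\ge\delta\sqrt k$, then $\lambda_k/32\le\omega_k^2\le C(\delta)\lambda_k$.
\end{enumerate}
\end{corollary}

For instance, (1) applies to two log-concave measures $\mm,\mm'$ at total variation distance $\varepsilon$, with $T=\mathrm{id}$ and $\nu=\mm\wedge\mm'$. All their widths then agree up to the factor $(1-\sqrt\varepsilon)^{-2}$.

\begin{remark}
The second inequality in \eqref{eq:tube} is attained for every $k$. In the first one, the power-law decay of $1-\sigma_k(r)$ cannot be replaced by an exponential one. For $K<0$ the dependence on $KD^2$ cannot be dropped. These facts are shown in Section \ref{sec:ex}. We do not determine the best constants in \eqref{eq:spec}, nor the best function on the left of \eqref{eq:tube}.
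\end{remark}

\subsection*{Comparison with previous results in the literature}
For $k=1$ and $K\ge0$ our statements amount, up to constants, to the equivalences of \cite{Ch,Le,Mi}, and Corollary \ref{cor}(1) extends a stability theorem of \cite{Mi}. The optimal constant in Buser's inequality on closed manifolds with $\mathrm{Ric}\ge0$ was recently found in \cite{SB}. The higher order inequalities of \cite{LGT,Liu} concern $k$-way isoperimetric constants rather than widths, and their constants grow with $k$.

On a fixed $n$-manifold, $\omega_k$ has order $k^{1/n}$ by work of Gromov and Guth \cite{Gr1,Gu}, and obeys the Weyl law of Liokumovich-Marques-Neves \cite{LMN}. Upper bounds in terms of the volume, under a Ricci bound or in a conformal class, are due to Glynn-Adey and Liokumovich \cite{GL}, Sabourau \cite{Sab} and Wang \cite{Wa}. Their constants depend on $n$, and they have no matching lower bound under collapse. Talipov \cite{Ta} showed that the nodal sets of the first $k$ eigenfunctions need not form asymptotically optimal sweepouts. Min-max problems for tubes were considered by Gromov \cite{Gr2}. Gaspar-Guaraco \cite{GG} and Dey \cite{De1} recover $\omega_k$ from Allen-Cahn energies, in the limit of vanishing thickness and for fixed $k$ and a fixed manifold. In comparison:
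\begin{itemize}
\item our estimates are two-sided, and uniform in $k$ and in the dimension;
\item they hold at every thickness $r$;
\item they apply to collapsed, weighted, non-smooth and infinite-dimensional spaces.
\end{itemize}

The proofs for $k=1$ select one good level set of a function, and such a choice cannot in general be made continuously and oddly in a parameter. We deform the whole family instead, to obtain the differential inequality $r\sigma_k'\ge\sigma_k(1-\sigma_k)$. Each function is transported by a vector field which compresses its own tube. The resulting violation of the Lipschitz bound is controlled by Bochner's inequality, and is repaired by a projection.

Several ingredients have antecedents. Differentiating a min-max value in a parameter goes back to Struwe \cite{St}. A Poisson equation is combined with the integrated Bochner formula as in De Lellis-Topping \cite{DLT}, and viscous transport is used as in Ambrosio-Trevisan \cite{AT}. Testing a variational inequality with a smoothing of its solution is an idea of Brezis-Stampacchia \cite{BS}. Lemma \ref{lem:join} is a version for tubes of Dey's subadditivity \cite{De2}.

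\section{Preliminaries}
We refer to \cite{AGS,DM} for the definition of $\RCD(K,\infty)$ and list only the facts we use. The letter $\kappa$ denotes a non-negative number with $K\ge-\kappa$. Unless otherwise stated, $\kappa=\max\{-K,0\}$. We put $j(t):=\kappa+1/(2t)$, and write $\bar f:=\max\{-1,\min\{f,1\}\}$.

The form $\E(f)=\int\Gamma(f)$, $\Gamma(f)=|Df|^2$, is a strongly local Dirichlet form on $\V$. We denote by $\Gamma(f,g)$ the polarization of $\Gamma$, by $\Delta$ the generator and by $H_t$ the heat flow. A bounded function is $L$-Lipschitz, up to a null set, if and only if it lies in $\V$ and $|Df|\le L$. In particular $H_tf\to\int f$ in $L^2$ as $t\to\infty$. By \cite{AGS,Sav} and the spectral theorem,
\begin{equation}\label{eq:heat}
|DH_tf|\le e^{\kappa t}H_t|Df|,\qquad \Lip(H_tf)\le\sqrt{j(t)}\,\|f\|_\infty,\qquad \|f-H_tf\|_2^2\le t\,\E(f).
\end{equation}
For $g\in\Z_L$ we have
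\begin{equation}\label{eq:per}
\int|DH_tg|\le2e^{\kappa t}L,\qquad \|g-H_tg\|_1\le2L\int_0^t\sqrt{j(s)}\,ds .
\end{equation}
The first bound follows from \eqref{eq:heat} by approximation, and the second is in \cite[Section 3]{DM}. Wang's Harnack inequality, proved in this setting in \cite{Li}, gives for bounded $f$
\begin{equation}\label{eq:harnack}
(H_tf(x))^2\le H_t(f^2)(y)\,e^{j(t)\sd^2(x,y)} .
\end{equation}

Let $\mathrm{Test}$ be the space of bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in\V$. For $f,\psi\in\mathrm{Test}$ and $0\le\phi\in\V\cap L^\infty$ one has $\Gamma(\psi,f)\in\V$ and \cite{Sav,Gi}
\begin{gather}
\int\phi\,\Gamma(f,\Delta f)\le\kappa\int\phi\,\Gamma(f)-\frac12\int\Gamma(\phi,\Gamma(f)),\label{eq:bochner}\\
\Gamma(f,\Gamma(\psi,f))=\Hess\psi(\nabla f,\nabla f)+\tfrac12\Gamma(\psi,\Gamma(f)),\label{eq:hess}\\
\int|\Hess\psi|^2\le\int(\Delta\psi)^2+\kappa\,\E(\psi),\qquad |D\Gamma(f)|\le2|\Hess f||Df| .\label{eq:hessL2}
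\end{gather}
Applying \eqref{eq:hessL2} to $H_tf$, letting $t\downarrow0$ and polarizing, we see that $\Gamma(\psi,f)\in\V$ as soon as $\psi,f\in D(\Delta)$ are bounded and Lipschitz.

A uniformly bounded set of $L$-Lipschitz functions is precompact in $L^2$. On such a set, $L^2$-convergence is equivalent to uniform convergence on compact subsets. By \eqref{eq:heat} and \eqref{eq:per}, bounded subsets of $\V\cap L^\infty$ are then precompact in $L^2$, and each $\Z_L$ is compact.

Finally, $\ind P$ is the supremum of those $k$ for which the $k$-th power of the class of the covering $P\to P/\mathbb Z_2$ is non-zero in Alexander-Spanier cohomology with $\mathbb Z_2$ coefficients. It has the following properties \cite{FR}.
\begin{itemize}
\item If there is an odd continuous map $P\to P'$, then $\ind P\le\ind P'$. Hence, if $\ind P\ge k$, every odd continuous map $P\to\R^k$ has a zero.
\item A compact symmetric subset of $L^2\setminus\{0\}$ has a symmetric neighbourhood with the same index.
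\end{itemize}
By \eqref{eq:per}, $\Z_0=\{\pm1\}$. The compact sets $\Z_L$ decrease to $\Z_0$ as $L\downarrow0$, so the last property gives $\omega_k>0$.

\section{Proof of Theorem \ref{thm:tube}}
We first replace the indicator of the tube by a smooth function. For an even integer $p\ge4$ let $w(x)=w_p(x):=e^{-x^p}$, and set
\[
G_p(r):=\inf_{(u_\xi)}\ \sup_{\xi\in P}\int w(u_\xi/r),
\]
the infimum being over families over $P$. The function $G_p$ is non-decreasing, and for $\alpha>1$
\begin{equation}\label{eq:compare}
w_p(1/\alpha)\,\sigma_P(r/\alpha)\le G_p(r)\le\sigma_P(\alpha r)+w_p(\alpha).
\end{equation}
Note that $w_p(1/\alpha)\to1$ and $w_p(\alpha)\to0$ as $p\to\infty$. We also need the weight
\[
a_r(x):=-\int_{|x|}^\infty w'(t)\,e^{\kappa r^2(t^2-x^2)/2}\,dt .
\]
It is positive, even and $C^1$, and it solves
\begin{equation}\label{eq:ode}
a_r'(x)+\kappa r^2x\,a_r(x)=w'(x).
\end{equation}
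If $\kappa=0$, then $a_r=w$. In general, $b_p(r):=\max a_r=a_r(0)$ is non-decreasing in $r$. The substitution $y=t^p$ and dominated convergence give
\begin{equation}\label{eq:limits}
\lim_{p\to\infty}b_p(r)=e^{\kappa r^2/2},\qquad \limsup_{p\to\infty}\int_0^\infty a_r(x)\,dx\le e^{\kappa r^2/2}.
\end{equation}

The first proposition restores a Lipschitz bound at a cost linear in its violation.

\begin{proposition}[Projection]\label{prop:proj}
For every $r>0$ there is an odd map $v\mapsto\Pi_rv$ from bounded Lipschitz functions to $(1/r)$-Lipschitz functions such that $\|\Pi_rv\|_\infty\le\|v\|_\infty$ and
\begin{equation}\label{eq:proj}
\int w(\Pi_rv)\le\int w(v)+\int a_r(v)\,(r|Dv|-1)_+ .
\end{equation}
This map is $L^2$-continuous on uniformly bounded sets.
\end{proposition}

\begin{proof}
Write $a=a_r$, and let $F'=a$, $\Theta'=F$, $F(0)=\Theta(0)=0$. We minimize the strictly convex functional
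\[
U\mapsto\int\big(\Theta(U)-F(v)U\big)
\]
over bounded $(1/r)$-Lipschitz functions. Truncation at $\pm\|v\|_\infty$ does not increase the integrand. By compactness there is thus a unique minimizer $U=\Pi_rv$, and $|U|\le\|v\|_\infty$. Oddness and continuity follow from uniqueness and compactness.

Put $f:=F(v)-F(U)\in\V$ and $S:=\{f\ne0\}=\{v\ne U\}$. Minimality gives
\begin{equation}\label{eq:vi}
\int f\,(U-\tilde U)\ge0\quad\text{for every bounded $(1/r)$-Lipschitz }\tilde U.
\end{equation}
By \eqref{eq:heat}, $e^{-\kappa t}H_tU$ is admissible. Therefore
\begin{equation}\label{eq:vi2}
0\le\lim_{t\downarrow0}\frac1t\int f\,(U-e^{-\kappa t}H_tU)=\int\big(\Gamma(f,U)+\kappa fU\big)<\infty .
\end{equation}

We claim that $|DU|=1/r$ a.e.\ on $S$. If not, changing the sign of $v$ if necessary, we find $\delta>0$ and a set $B\subset\{f>0\}$ of positive measure on which $|DU|\le1/r-\delta$. Let $\phi_t:=H_t\chi_B$. By \eqref{eq:heat},
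\[
e^{-\kappa t}|DH_tU|\le1/r-\delta\phi_t,\qquad |D(\phi_t^2)|\le2\sqrt{j(t)}\,\phi_t .
\]
So $\tilde U=e^{-\kappa t}H_tU+\delta\phi_t^2/(2\sqrt{j(t)})$ is admissible in \eqref{eq:vi}. Together with \eqref{eq:vi2} this gives $\int f\phi_t^2=O(t\sqrt{j(t)})\to0$. But $\int f\phi_t^2\to\int_Bf>0$, which proves the claim.

By locality, the integrand in \eqref{eq:vi2} vanishes a.e.\ outside $S$. On $S$ the claim gives
\[
r^2\Gamma(f,U)=r^2a(v)\Gamma(v,U)-a(U)\le a(v)-a(U)+a(v)(r|Dv|-1)_+ .
\]
Also $fU=U\int_U^va(x)\,dx\le\int_U^vx\,a(x)\,dx$. By \eqref{eq:ode}, on $S$ we obtain
\[
r^2\big(\Gamma(f,U)+\kappa fU\big)\le w(v)-w(U)+a(v)(r|Dv|-1)_+ .
\]
Outside $S$ the right-hand side is non-negative. Integrating gives \eqref{eq:proj}.
\end{proof}

The second proposition moves a Lipschitz function along $\nabla\psi$ for a short time. The loss in the Lipschitz bound involves the Hessian of $\psi$ only through an integral.

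\begin{proposition}[Transport]\label{prop:transport}
Let $u$ be bounded and $1$-Lipschitz, and let $\psi\in\mathrm{Test}$ satisfy $|D\psi|\le M$ and $|\Delta\psi|\le M$. For $0<s<s_0(M,\kappa)$ the equation
\begin{equation}\label{eq:pde}
V-s^{3/2}\Delta V=u+s\,\Gamma(\psi,V)
\end{equation}
has a unique solution $V\in D(\Delta)$. It is Lipschitz, $\|V\|_\infty\le\|u\|_\infty+1$, it is linear in $u$, and it depends continuously in $\V$ on $(u,\psi)\in L^2\times\V$. Moreover, for $b\ge0$ and $\beta\in C^2(\R)$ with $\beta,\beta',\beta''$ bounded,
\begin{align}
\int\beta(V)&=\int\beta(u)-s\int\beta(u)\Delta\psi+O(s^{3/2}),\label{eq:T1}\\
\int(|DV|-1-bs)_+&\le s\int(|\Hess\psi|-b)_++O(s^{5/4}).\label{eq:T2}
\end{align}
The implied constants depend only on $M$, $\kappa$ and $\beta$.
\end{proposition}

\begin{proof}
Let $\epsilon=s^{3/2}$ and $R=(1-\epsilon\Delta)^{-1}=\int_0^\infty e^{-t}H_{\epsilon t}\,dt$. For small $s$, \eqref{eq:heat} and the spectral theorem give
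\[
\Lip(Ru)\le\frac1{1-\epsilon\kappa},\qquad \Lip(Rg)\le C\epsilon^{-1/2}\|g\|_\infty,\qquad \|Rg\|_\V\le C\epsilon^{-1/2}\|g\|_2 .
\]
Hence $V\mapsto sR\,\Gamma(\psi,V)$ has norm $O(s^{1/4})$, both on $\V$ and on the space of bounded Lipschitz functions. A Neumann series solves \eqref{eq:pde} and yields
\begin{equation}\label{eq:lipV}
|DV|\le1+O(s^{1/4}),\qquad \|V\|_\infty\le\|u\|_\infty+O(s).
\end{equation}
If $\tilde V$ corresponds to $(\tilde u,\tilde\psi)$, then
\[
V-\tilde V=sR\,\Gamma(\psi,V-\tilde V)+R\big(u-\tilde u+s\Gamma(\psi-\tilde\psi,\tilde V)\big).
\]
Continuity follows because $|D\tilde V|$ is bounded.

Testing \eqref{eq:pde} with $V-u$ gives $\|V-u\|_2^2\le C\epsilon+Cs\|V-u\|_2$, so $\|V-u\|_2^2=O(\epsilon)$. By Taylor's formula and \eqref{eq:pde},
\begin{align*}
\int\big(\beta(V)-\beta(u)\big)&=\int\beta'(V)(V-u)+O(\epsilon)\\
&=-\epsilon\int\beta''(V)\Gamma(V)-s\int\beta(V)\Delta\psi+O(\epsilon).
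\end{align*}
Replacing $\beta(V)$ by $\beta(u)$ in the last integral costs $O(s\sqrt\epsilon)$. This proves \eqref{eq:T1}.

Since $V\in D(\Delta)$ is bounded and Lipschitz, $\Gamma(\psi,V)\in\V$. So \eqref{eq:pde} shows that $V\in\mathrm{Test}$. Put $q=\Gamma(V)$. Applying $\Gamma(V,\cdot)$ to \eqref{eq:pde} and using \eqref{eq:hess}, we get
\[
q-\sqrt q\le\epsilon\,\Gamma(V,\Delta V)+s|\Hess\psi|\,q+\frac s2\Gamma(\psi,q).
\]
We multiply by $\zeta(q)$ and integrate, where $\zeta:\R\to[0,1]$ is $C^1$, non-decreasing, and zero up to $(1+bs)^2$. By \eqref{eq:bochner}, $\int\zeta(q)\Gamma(V,\Delta V)\le\kappa\int q\le C$. If $Z'=\zeta$ and $Z(0)=0$, then $0\le Z(q)\le(q-1)_+=O(s^{1/4})$, so
\[
\int\zeta(q)\Gamma(\psi,q)=-\int Z(q)\Delta\psi=O(s^{1/4}).
\]
Now let $\zeta$ increase to the indicator of $((1+bs)^2,\infty)$, and set $\Omega=\{|DV|>1+bs\}$. On $\Omega$ we have $q-\sqrt q\ge|DV|-1$. Using \eqref{eq:lipV}, and $\|\Hess\psi\|_2\le C$ from \eqref{eq:hessL2}, we find
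\[
\int_\Omega(|DV|-1)\le s\int_\Omega|\Hess\psi|+O(s^{5/4}).
\]
Subtracting $bs\,\mm(\Omega)$ gives \eqref{eq:T2}.
\end{proof}

For $\kappa>0$ and $0\le v\le1$ define
\[
Q:=\kappa(\kappa-\Delta)^{-1}=\int_0^\infty\kappa e^{-\kappa t}H_t\,dt,\qquad
\vartheta_\kappa(v):=\sup\Big\{\int g\,Qg:0\le g\le1,\ \int g=v\Big\}.
\]
Since $Q$ is a symmetric Markov operator, $\vartheta_\kappa$ is non-decreasing and $2$-Lipschitz.

\begin{lemma}\label{lem:theta}
If $K\ge0$, then $\vartheta_\kappa(v)\to v^2$ as $\kappa\downarrow0$. If $K=-\kappa<0$ and $\diam X\le D$, there is $C=C(\kappa D^2)$ such that for $0<v<1$
\[
v-\vartheta_\kappa(v)\ge\frac{v(1-v)^2}{C},\qquad \vartheta_\kappa(v)\le\frac{Cv}{\log^2v}.
\]
\end{lemma}

\begin{proof}
Let $0\le g\le1$ and $\int g=v$. The functions $H_1g$ range in a precompact subset of $L^2$, so $H_tg\to v$ in $L^2$ uniformly in $g$. Since $\int g\,Qg=\int_0^\infty\kappa e^{-\kappa t}\|H_{t/2}g\|_2^2\,dt$, the first claim follows.

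Assume now that $\diam X\le D$. Integrating \eqref{eq:harnack} in $x$, with $f=1-g$, gives $H_t(1-g)\ge(1-v)^2e^{-j(t)D^2}$. Keeping only the times $t\ge1/\kappa$, we get
\[
v-\int g\,Qg=\int g\,Q(1-g)\ge e^{-1-3\kappa D^2/2}\,v(1-v)^2 .
\]
Integrating \eqref{eq:harnack} in $y$ bounds $H_t$ from $L^2$ to $L^\infty$. By duality, $\|H_tg\|_2^2\le e^{j(t)D^2}v^2$. Splitting the spectral measure of $g$ at a level $\ell>0$ gives
\[
\int g\,Qg\le\frac\kappa\ell\,v+e^{2t\ell}\|H_tg\|_2^2\le\frac\kappa\ell\,v+e^{2t\ell+j(t)D^2}v^2 .
\]
For $t=D/(2\sqrt\ell)$ and $\sqrt\ell=\log(1/v)/(4D)$, the right-hand side is $16\kappa D^2v/\log^2v+e^{\kappa D^2}v^{3/2}$. This is at most $Cv/\log^2v$.
\end{proof}

\begin{proposition}[Monotonicity]\label{prop:mono}
Let $0<r_1<r_2$ and $s_i:=\sigma_P(r_i)$, and assume $0<s_2<1$. If $K\ge0$, then
\begin{equation}\label{eq:mono}
\frac{s_1}{r_1(1-s_1)}\le\frac{s_2}{r_2(1-s_2)} .
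\end{equation}
If $K=-\kappa<0$ and $\diam X\le D$, then, with $C=C(\kappa D^2)$,
\begin{equation}\label{eq:mononeg}
\frac{s_1}{r_1}\le\frac{s_2}{r_2}\exp\Big(\frac{\kappa r_2^2}4+\frac C{(1-s_2)^2\log(1/s_2)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1}: deformation of a family. Fix $p$, $r$ and any $\kappa>0$ with $K\ge-\kappa$, and put $b=b_p(r)$. For a member $u$ of a family over $P$ set
\[
g:=w(u/r),\qquad \psi:=-2(\kappa-\Delta)^{-1}g,\qquad I:=\int g\,(g-Qg).
\]
Then $\Delta\psi=2(g-Qg)$. So $\psi\in\mathrm{Test}$, and by \eqref{eq:heat} both $|D\psi|$ and $|\Delta\psi|$ are bounded in terms of $\kappa$ only. Since $\Delta\psi-\kappa\psi=2g$, \eqref{eq:hessL2} gives
\begin{equation}\label{eq:key}
\int g\,\Delta\psi=2I,\qquad \int|\Hess\psi|^2\le\int\Delta\psi\,(\Delta\psi-\kappa\psi)=4I .
\end{equation}
Let $V$ solve \eqref{eq:pde} and define
\[
v:=\Big(1+\frac sp\Big)\frac Vr,\qquad r_s:=\frac r{(1+s/p)(1+bs)},\qquad u^s:=r_s\,\Pi_{r_s}v .
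\]
The function $\psi$ is even and continuous in $u$. By Propositions \ref{prop:proj} and \ref{prop:transport}, the functions $u^s$ therefore form a family over $P$.

We estimate the two terms in \eqref{eq:proj}, with errors independent of the family. Since $xw'(x)/p=-x^pw(x)\le-w(x)(1-w(x))$, we have, uniformly in $x$,
\[
w\big((1+s/p)x\big)\le w(x)-s\,w(x)(1-w(x))+O(s^2).
\]
So \eqref{eq:T1} and \eqref{eq:key} give
\[
\int w(v)\le\int g-2sI-s\int(g-g^2)+O(s^{3/2}).
\]
Next, $a_{r_s}\le b$ and $r_s|Dv|=|DV|/(1+bs)$. We use \eqref{eq:T2}, the inequality $b(y-b)_+\le y^2/4$ and \eqref{eq:key} to get
\[
\int a_{r_s}(v)(r_s|Dv|-1)_+\le\frac s4\int|\Hess\psi|^2+O(s^{5/4})\le sI+O(s^{5/4}).
\]
Adding the two estimates,
\[
\int w(u^s/r_s)\le(1-s)\int g+s\int g\,Qg+O(s^{5/4}).
\]

\textbf{Step 2}: the differential inequality. Since $\vartheta_\kappa$ is continuous and non-decreasing, Step 1 implies
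\[
G_p(r_s)\le(1-s)G_p(r)+s\,\vartheta_\kappa(G_p(r))+O(s^{5/4}).
\]
Thus, at every point of differentiability of $G_p$,
\begin{equation}\label{eq:diff}
\big(b_p(r)+1/p\big)\,r\,G_p'(r)\ge\gamma(G_p(r)),\qquad\text{where }\gamma(v):=v-\vartheta_\kappa(v).
\end{equation}
If $K\ge0$ we let $\kappa\downarrow0$. By Lemma \ref{lem:theta}, \eqref{eq:diff} then holds with $\kappa=0$, $b_p=1$ and $\gamma(v):=v(1-v)$. In both cases of the statement, $\gamma$ is continuous and positive on $(0,1)$.

\textbf{Step 3}: integration. We may assume $s_1>0$. Take $\alpha>1$ close to $1$. By \eqref{eq:compare}, for large $p$ the function $G_p$ takes values in $(0,1)$ on $[\alpha r_1,r_2/\alpha]$. The increment of a non-decreasing function is at least the integral of its derivative. So \eqref{eq:diff} and \eqref{eq:compare} give
\[
\int_{w_p(1/\alpha)s_1}^{s_2+w_p(\alpha)}\frac{dv}{\gamma(v)}\ge\int_{\alpha r_1}^{r_2/\alpha}\frac{dr}{(b_p(r)+1/p)\,r}.
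\]
Letting $p\to\infty$ and then $\alpha\downarrow1$, we obtain
\[
\int_{s_1}^{s_2}\frac{dv}{\gamma(v)}\ge\int_{r_1}^{r_2}e^{-\kappa r^2/2}\,\frac{dr}r\ge\log\frac{r_2}{r_1}-\frac{\kappa r_2^2}4 .
\]
For $K\ge0$ this is \eqref{eq:mono}. For $K<0$, Lemma \ref{lem:theta} gives
\[
\frac1{\gamma(v)}=\frac1v+\frac{\vartheta_\kappa(v)}{v\,\gamma(v)}\le\frac1v+\frac C{v(1-v)^2\log^2v},
\]
and \eqref{eq:mononeg} follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
\textbf{Step 1}: from sets to tubes. We show that
\begin{equation}\label{eq:upper}
\sigma_k(r)\le2r\omega_k\,e^{\kappa r^2/2}.
\end{equation}
Let $L>\omega_k$ and $P=\Z_L$, so that $\ind P\ge k$. Let $F(x)=\int_0^xa_r$. For $M,t>0$ and $g\in P$ put $v_g:=F^{-1}(F(M)H_tg)$. Then $|v_g|\le M$, and $(r\Pi_rv_g)_g$ is a family over $P$.

The function $y\mapsto w(F^{-1}(F(M)y))$ is Lipschitz on $[-1,1]$ and equals $w(M)$ at $\pm1$. By \eqref{eq:per}, $\int w(v_g)\to w(M)$ uniformly in $g$ as $t\downarrow0$. Moreover
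\[
\int a_r(v_g)\,r|Dv_g|=rF(M)\int|DH_tg|\le2rL\,e^{\kappa t}F(\infty).
\]
Apply \eqref{eq:proj}, and let $t\downarrow0$ and then $M\to\infty$. This gives $G_p(r)\le2rLF(\infty)$. By \eqref{eq:compare} and \eqref{eq:limits}, $\sigma_P(r/\alpha)\le2rLe^{\kappa r^2/2}$ for all $r>0$ and $\alpha>1$. This implies \eqref{eq:upper}.

\textbf{Step 2}: from thin tubes to sets. We show that
\begin{equation}\label{eq:liminf}
\omega_k\le\liminf_{r\downarrow0}\frac{\sigma_k(r)}{2r}.
\end{equation}
Let $L$ exceed the right-hand side, and let $\mathcal U$ be a symmetric neighbourhood of $\Z_L$ in $L^2\setminus\{0\}$ with the same index. For arbitrarily small $r$ there is a family over some $P$, with $\ind P\ge k$, whose members satisfy $\mm(\{|u|<r\})<2rL$.

For a.e.\ $t$ one has $\Per(\{u>t\})\le-\frac d{dt}\mm(\{u>t\})$, as seen by testing with $\min\{1,(u-t)_+/\delta\}$ and letting $\delta\downarrow0$. Hence $\Per(\{u>t\})\le L$ for some $t\in(-r,r)$. The corresponding element of $\Z_L$ coincides with $\overline{u/r}$ outside the tube. So $\overline{u/r}$ is within $L^2$-distance $\sqrt{8rL}$ of $\Z_L$. For small $r$, the odd continuous map $\xi\mapsto\overline{u_\xi/r}$ thus takes $P$ into $\mathcal U$. Therefore $\ind\Z_L\ge k$.

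\textbf{Step 3}: conclusion. Since $\omega_k>0$ and $\sigma_k$ is non-decreasing, \eqref{eq:liminf} shows that $\sigma_k>0$. Suppose $\sigma_k(r)<1$, and take $P$ with $\ind P\ge k$ and $\sigma_P(r)$ close to $\sigma_k(r)$. Apply Proposition \ref{prop:mono} with $r_2=r$, let $r_1\downarrow0$, and use \eqref{eq:liminf}. For $K<0$ we get \eqref{eq:tubeneg}. For $K\ge0$ we get $2r\omega_k\le\sigma_k(r)/(1-\sigma_k(r))$, which is the first inequality in \eqref{eq:tube}. That inequality is trivial if $\sigma_k(r)=1$.

It remains to see that $\omega_k$ is finite. Being a length space with more than one point, $X$ contains, for small $r$, points $x_0,\dots,x_k$ at mutual distance at least $4r$. The family
\begin{equation}\label{eq:bumps}
u_\xi=\sum_{i=0}^k\xi_i\,(2r-\sd(\cdot,x_i))_+,\qquad \max_i|\xi_i|=1,
\end{equation}
shows that $\sigma_k(r)\le1-\min_i\mm(B_r(x_i))<1$.
\end{proof}

\section{From tubes to eigenvalues. Proof of Theorem \ref{thm:spec}}
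For $\mu>0$ let $\|f\|_\mu^2:=\|f\|_2^2+\E(f)/\mu$. Let $0<\delta\le1$. We call a finite system $f_1,\dots,f_n\in\V$ of functions with zero mean \emph{$(\mu,k,\delta)$-spread} if
\[
\Big\|\sum_ix_if_i\Big\|_\mu\le|x|\quad\text{for all }x\in\R^n,\qquad
\int\Big(\sum_if_i^2\Big)^{1/2}\ge\delta\Big(k+\sum_i\|f_i\|_\mu^2\Big)^{1/2}.
\]
We first produce such a system from a bound on $\Lambda_k$, and then turn it into a sweepout.

\begin{lemma}\label{lem:spread}
If $\lambda>\Lambda_k$, there is a $(2\lambda,k,1/18)$-spread system.
\end{lemma}

\begin{proof}
Put $\mu=2\lambda$ and $\mathcal B:=\{\beta\in L^\infty:0\le\beta\le1,\ \int\beta\ge7/8\}$. We claim that for every $\beta\in\mathcal B$ there is a $(k+1)$-dimensional subspace of $\V$ on which
\begin{equation}\label{eq:beta}
2\int\beta f^2>\|f\|_\mu^2\qquad(f\ne0).
\end{equation}
Let $\eta=2\beta-1$, and minimize $\E(\phi)/\mu-\int\eta\phi^2+\frac12\int\phi^4$ over $\V\cap L^4$. Replacing $\phi$ by $\min\{|\phi|,1\}$ does not increase this functional. So there is a minimizer with $0\le\phi\le1$, and it solves $-\Delta\phi=\mu(\eta-\phi^2)\phi$. The minimum equals $-\frac12\int\phi^4$. Comparing with the constant $\sqrt{3/4}$ and using $\int\eta\ge3/4$, we get $\int\phi^4\ge9/16$. Hence $\rho:=\phi^4/\int\phi^4$ satisfies $\rho\le2\phi^4\le2$.

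For $f\in\V\cap L^\infty$ we have $\Gamma(f\phi)=\phi^2\Gamma(f)+\Gamma(\phi,f^2\phi)$. The equation for $\phi$ then gives
\[
\int\eta(f\phi)^2-\frac{\E(f\phi)}\mu=\int\phi^4f^2-\frac1\mu\int\phi^2\Gamma(f)\ge\frac12\Big(\int\rho f^2-\frac{\E(f)}\lambda\Big).
\]
Since $\lambda>\lambda_k(\rho)$, the right-hand side is positive definite on a $(k+1)$-dimensional space. By density we can take this space in $\V\cap L^\infty$. Multiplying it by $\phi$ proves the claim.

Let $\V_0$ be the Hilbert space of functions in $\V$ with zero mean, with norm $\|\cdot\|_\mu$. Consider the convex set of finite rank operators $0\le A\le\mathrm{Id}$ on $\V_0$. Each can be written as $A=\sum f_i\otimes f_i$ with orthogonal $f_i$ of norm at most $1$. The function $n_A:=\sum f_i^2\in L^1$ depends linearly on $A$. Set
\[
\Psi(\beta,A):=\int\beta\,n_A-\tfrac14\tr A .
\]
By \eqref{eq:beta}, for each $\beta$ there is an orthogonal projection $A$ of rank $k$ with $\Psi(\beta,A)\ge k/4$. Now $\Psi$ is affine in each variable and weak$^*$ continuous in $\beta$, and $\mathcal B$ is convex and weak$^*$ compact. By the minimax theorem \cite{Fan}, $\sup_A\min_\beta\Psi=\min_\beta\sup_A\Psi\ge k/4$. So there is a single $A$ such that
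\[
\int\beta\,n_A\ge\frac\tau5\quad\text{for all }\beta\in\mathcal B,\qquad \tau:=k+\tr A .
\]
The indicator of $\{n_A<\tau/5\}$ therefore does not belong to $\mathcal B$. Thus $n_A\ge\tau/5$ on a set of measure at least $1/8$, and $\int\sqrt{n_A}\ge\sqrt\tau/18$.
\end{proof}

\begin{lemma}\label{lem:join}
For all $m,n\ge0$ one has $\sigma_{S^{m+n+1}}\le\sigma_{S^m}+\sigma_{S^n}+2\sigma_{S^1}$.
\end{lemma}

\begin{proof}
Take families $(u_\xi)$, $(u'_{\xi'})$ and $(y_t)$ over $S^m$, $S^n$ and $S^1=\R/2\pi\mathbb Z$. For $t\in[0,\pi]$ put $z_t:=\sgn(y_0y_t)\min\{|y_0|,|y_t|\}$, so that $z_0\ge0\ge z_\pi$. To the point $(\cos(t/2)\,\xi,\sin(t/2)\,\xi')\in S^{m+n+1}$ assign
\[
U:=\sgn(u_\xi)\min\{|u_\xi|,(z_t)_+\}+\sgn(u'_{\xi'})\min\{|u'_{\xi'}|,(z_t)_-\}.
\]
This does not depend on $\xi'$ when $t=0$, nor on $\xi$ when $t=\pi$, and it is odd and continuous. As a function of $(u_\xi,u'_{\xi'},y_0,y_t)\in\R^4$, $U$ is continuous and piecewise equal to plus or minus one of the coordinates. It is thus $1$-Lipschitz for the maximum norm, and so $U$ is $1$-Lipschitz on $X$. Finally, $|U|\ge\min\{|u_\xi|,|u'_{\xi'}|,|y_0|,|y_t|\}$.
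\end{proof}

\begin{proposition}\label{prop:spread}
Assume that $K\ge0$, or that $K<0$ and $\diam X\le D$. If there is a $(\mu,k,\delta)$-spread system, then $\omega_k\le C\sqrt{\mu+\kappa}$. The constant $C$ depends only on $\delta$ in the first case, and on $\delta$ and $KD^2$ in the second.
\end{proposition}

\begin{proof}
\textbf{Step 1}: a linear space of spread functions. We argue as in Gordon's proof of Dvoretzky's theorem. Let $N$ be a seminorm on $\R^n$ with $N(x)\le|x|$. Let $\mathsf x$ be a standard Gaussian vector and $\mathsf G$ a standard Gaussian $n\times d$ matrix. The Chevet-Gordon inequalities \cite{Go} state that
\[
\mathbb EN(\mathsf x)-\sqrt d\le\mathbb E\min_{|\xi|=1}N(\mathsf G\xi),\qquad
\mathbb E\max_{|\xi|=1}N(\mathsf G\xi)\le\mathbb EN(\mathsf x)+\sqrt d .
\]
For $d=1$ they hold trivially without the terms $\sqrt d$. We apply them to $N_1(x)=\|\sum x_if_i\|_1$ and $N_2(x)=\|\sum x_if_i\|_\mu$. With $\tau=k+\sum\|f_i\|_\mu^2$ we have
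\[
\mathbb EN_1(\mathsf x)=\sqrt{\tfrac2\pi}\int\Big(\sum f_i^2\Big)^{1/2}\ge\tfrac34\delta\sqrt\tau,\qquad \mathbb EN_2(\mathsf x)\le\sqrt\tau .
\]
For $d:=\max\{1,\lfloor\delta^2k/16\rfloor\}$ we obtain $\mathbb E\min N_1\ge\frac12\delta\sqrt\tau$ and $\mathbb E\max N_2\le\frac54\sqrt\tau$. So $\min N_1>\frac\delta3\max N_2$ for some realization of $\mathsf G$. This gives a $d$-dimensional space of functions with zero mean on which $\|f\|_\mu\le\frac3\delta\|f\|_1$.

We add the constants to it. Since $|\int f|\le\|f\|_1$ and $\|f-\int f\|_1\le2\|f\|_1$, we get a space $E$ of dimension $d+1$ on which $\|f\|_1\ge4c_0\|f\|_\mu$, where $c_0:=\delta/28$.

\textbf{Step 2}: a family over $S^d$. Let $f\in E$ with $\|f\|_\mu=1$. From $4c_0\le\|f\|_1\le2c_0+\mm(\{|f|\ge2c_0\})^{1/2}$ we get $\mm(\{|\bar f|\ge2c_0\})\ge4c_0^2$. For $t=c_0^4/\mu$, \eqref{eq:heat} gives $\|\bar f-H_t\bar f\|_2^2\le c_0^4$. By Chebyshev's inequality, $\mm(\{|H_t\bar f|\ge c_0\})\ge3c_0^2$.

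The functions $H_t\bar f/\sqrt{j(t)}$ form a family over the unit sphere of $E$. Hence
\[
\sigma_{S^d}(r_0)\le1-3c_0^2,\qquad r_0:=c_0/\sqrt{j(t)} .
\]
Note that $\kappa r_0^2\le1$ and $1/r_0\le C\sqrt{\mu+\kappa}$. Proposition \ref{prop:mono} now yields $\sigma_{S^d}(r)\le Cr\sqrt{\mu+\kappa}$ for all $r<r_0$.

\textbf{Step 3}: reaching index $k$. Let $m=\lceil32/\delta^2\rceil$, so that $m(d+1)-1\ge k$. By restriction, $\sigma_{S^1}\le\sigma_{S^d}$. Iterating Lemma \ref{lem:join} thus gives $\sigma_k\le3m\,\sigma_{S^d}$, and we conclude by \eqref{eq:liminf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
The upper bounds on $\omega_k$ follow from Lemma \ref{lem:spread} and Proposition \ref{prop:spread}. For the upper bounds on $\Lambda_k$ we first show that
\begin{equation}\label{eq:buser}
\Lambda_k\le\frac{\sigma_k(r)}{r^2(1-2\sigma_k(r))}\qquad\text{whenever }\sigma_k(r)<\frac12 .
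\end{equation}
Take a family over $P$, with $\ind P\ge k$, whose $r$-tubes have measure at most $s<1/2$. Put $f_\xi=\overline{u_\xi/r}$. Then $\E(f_\xi)\le s/r^2$, and $\int f_\xi^2\rho\ge1-2s$ for every probability density $\rho\le2$. So, for $\lambda>s/(r^2(1-2s))$, the quadratic form $q(f)=\lambda\int f^2\rho-\E(f)$ is positive at every $f_\xi$.

Suppose that $q$ is positive definite on a space $E$ of dimension at most $k$. The map $\xi\mapsto f_\xi$ is odd and weakly continuous in $\V$, so some $f_\xi$ is $q$-orthogonal to $E$. Then $q$ is positive definite on the larger space $E\oplus\R f_\xi$. Starting from $E=\{0\}$ we reach dimension $k+1$. Hence $\lambda_k(\rho)\le\lambda$, which proves \eqref{eq:buser}.

If $K\ge0$, choose $r=1/(8\omega_k)$. Then $\sigma_k(r)\le1/4$ and $\Lambda_k\le32\omega_k^2$. If $K<0$ and $\omega_k<\infty$, choose $r=\min\{1/(16\omega_k),1/\sqrt\kappa\}$. By \eqref{eq:upper}, $\sigma_k(r)\le2\sqrt e\,r\omega_k\le1/4$. So $\Lambda_k\le4\sqrt e\,\omega_k/r$, which gives the stated bound.
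\end{proof}

\subsection{Proof of Corollary \ref{cor}}
(1) By inner regularity we may assume that $B$ is compact, at the cost of an arbitrarily small increase of $\varepsilon$. Given a family $(u_\xi)$ on $Y$, set
\[
\tilde u_\xi(x):=\frac12\min_{y\in B}\Big(\frac{u_\xi(Ty)}L+\sd(x,y)\Big)+\frac12\max_{y\in B}\Big(\frac{u_\xi(Ty)}L-\sd(x,y)\Big).
\]
This is a family on $X$ which equals $u_\xi\circ T/L$ on $B$. Hence $\sigma^X_k(r/L)\le\sigma^Y_k(r)+\varepsilon$. Choose $r$ with $2r\omega_k(Y)=\sqrt\varepsilon-\varepsilon$. By \eqref{eq:tube}, $\sigma_k^X(r/L)\le\sqrt\varepsilon$, and then $2r\omega_k(X)/L\le\sqrt\varepsilon/(1-\sqrt\varepsilon)$. This is the claim.

(2) The product is $\RCD(0,\infty)$ and its energy tensorizes \cite{AGS2}. Let $\mu=65\max\{\omega_k(X),\omega_l(Y)\}^2$. By \eqref{eq:spec} and Lemma \ref{lem:spread}, there are a $(\mu,k,1/18)$-spread system $(f_i)$ on $X$ and a $(\mu,l,1/18)$-spread system $(g_j)$ on $Y$. The Gram matrix of $(f_i\otimes g_j)$ for $\|\cdot\|_\mu$ is bounded above by the tensor product of the two Gram matrices. So this system is $(\mu,kl,1/18^2)$-spread, and Proposition \ref{prop:spread} applies.

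(3) The system $(\phi_i/\sqrt2)$ is $(\lambda_k,k,\delta/2)$-spread, which gives the upper bound. The lower bound follows from $\lambda_k\le\Lambda_k$ and \eqref{eq:spec}. \hfill$\Box$

\subsection{Examples and sharpness}\label{sec:ex}
On an interval with a continuous positive density $\varphi$ one has $\omega_k=k\sup\varphi$. Indeed, the signs of polynomials of degree at most $k$ give the upper bound. Conversely, if $\ind\Z_L\ge k$, some element of $\Z_L$ has zero integral on each of $k$ prescribed disjoint intervals, and thus jumps in each of them. This gives the value for the Gaussian line quoted in the Introduction.

\subsubsection*{Equality in \eqref{eq:tube}}
On $[0,1]$ with the Lebesgue measure, $\omega_k=k$. Every family of index at least $k$ has a member vanishing at $k$ prescribed points. Therefore $\sigma_k(r)=2r\omega_k$ for $r\le1/(2k)$.

\subsubsection*{The decay of $1-\sigma_k$ is not exponential}
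The three-dimensional Grushin hemisphere, with its limit measure, is a compact $\RCD(0,N)$ space for some finite $N$ \cite{Pa}. At distance $s$ from the equator its metric is $ds^2+\cot^2s\,g_{S^2}$. So for small $r$ it contains $k+1\ge cr^{-4}$ points at mutual distance at least $4r$. By \eqref{eq:bumps} and the Bishop-Gromov inequality, $1-\sigma_k(r)\ge cr^N$. Bisecting $k$ disjoint balls of radius $ck^{-1/3}$ in the smooth part gives $\omega_k\ge ck^{1/3}$. Thus $r\omega_k\ge cr^{-1/3}\to\infty$, while $1-\sigma_k(r)\ge c(r\omega_k)^{-3N}$.

\subsubsection*{Case $K<0$}
On $[0,1]$ take a smooth positive probability density $\varphi$ with $\varphi\le1$ outside a set of $\mm$-measure $1/8$. Comparison with the Lebesgue measure gives $\sigma_k(r)\le2kr+1/8$. So $\Lambda_k\le128k^2$ by \eqref{eq:buser}. On the other hand $\omega_k=k\max\varphi$, and $\max\varphi$ can be arbitrarily large. Letting $k\to\infty$, we see that $\omega_k^2\le C(\Lambda_k+|K|)$ cannot hold with a universal $C$.

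\appendix
\section{Agreement with the Almgren-Pitts widths}
Let $X$ be a closed connected Riemannian manifold of dimension at least three, with $\mm=\vol/\vol(X)$. Denote by $\omega_k^{AP}$ its $k$-th width as defined in \cite{MN,LMN}. The next statement is not used in the proofs above.

\begin{proposition}
For every $k\ge1$, $\omega_k^{AP}=\vol(X)\,\omega_k$.
\end{proposition}

\begin{proof}
A $k$-sweepout by cycles of mass at most $\vol(X)L$ lifts to an odd continuous map from a double cover of index at least $k$ into $\Z_L$. Hence $\vol(X)\,\omega_k\le\omega_k^{AP}$.

For the converse, let $W\ge0$ be smooth and even, with exactly three critical points: non-degenerate minima $W(\pm1)=0$ and a local maximum at $0$. Put
\[
E_\epsilon(f)=\int\Big(\frac\epsilon2|\nabla f|^2+\frac{W(f)}\epsilon\Big)\,d\vol .
\]
Let $c_\epsilon(k)$ be the min-max value of $E_\epsilon$ over compact symmetric subsets of $H^1\setminus\{0\}$ of index at least $k$. Gaspar and Guaraco \cite{GG} (see also \cite[Theorem 1.1]{De1}) proved that
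\[
\omega_k^{AP}\int_{-1}^1\sqrt{2W(x)}\,dx\le\liminf_{\epsilon\downarrow0}c_\epsilon(k).
\]
Choose $W\le1/2$ on $[-1,1]$. If $u$ is $1$-Lipschitz, then $E_\epsilon(\overline{u/\epsilon})\le\vol(\{|u|<\epsilon\})/\epsilon$. Applying $H_t$ makes a family continuous in $H^1$, and increases its energy by an amount which tends to zero uniformly as $t\downarrow0$. For small $\epsilon$, the families realizing \eqref{eq:upper} avoid $0$, because $E_\epsilon(0)\to\infty$. They give $\limsup_{\epsilon\downarrow0}c_\epsilon(k)\le2\vol(X)\,\omega_k$. It remains to let $W\to1/2$ on $(-1,1)$.
\end{proof}

\end{document}
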